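\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\P{\mathbb P}
\def\F{\mathcal F}
\def\M{\mathcal M}
\def\O{\mathcal O}
\def\eps{\varepsilon}

\begin{document}

\title[Invariant curves of Liouvillian integrable foliations]
{A short proof of the degree bound for invariant curves of Liouvillian integrable foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Cousin, Lins Neto and Pereira: a plane
foliation of degree $d\ge 2$ with a Liouvillian first integral and no rational
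one leaves invariant a curve of degree at most $12(d-1)$. For foliations that
are not virtually transversely Euclidean, the proof lowers their bound
$6(d-1)$ to $2(d-1)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Poincar\'e asked how to recognize the polynomial vector fields of the plane
whose orbits are all algebraic. Painlev\'e proposed to begin with the wider
class of vector fields that can be integrated by quadratures, that is, those
with a Liouvillian first integral. The examples of Lins Neto \cite{LN} show why
the detour is natural: the degree of a rational first integral is not
controlled by the degree of the foliation and the analytic types of its
singularities. For recent work on Poincar\'e's question see \cite{HLZ}, and for
background on foliations see \cite{Br}.

By a theorem of Singer \cite{Si}, Liouvillian integrability amounts to the
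existence of an integrating factor built from invariant algebraic curves. To
search for such a factor, one needs to bound the degree of at least one of these
curves.

\subsection{The degree bound}
Such a bound is the first main theorem of Cousin, Lins Neto and Pereira
\cite{CLP}. We prove it here, with a better constant in its second half. The
other two theorems of \cite{CLP} are not discussed. A foliation is called
\emph{virtually transversely Euclidean} if its pull-back under some generically
finite rational map is defined by a closed rational $1$-form.

\begin{THM}\label{THM:A}
Suppose that a foliation $\F$ of degree $d\ge2$ on $\P^2$ has a Liouvillian
first integral and has no rational first integral. Then some $\F$-invariant
algebraic curve has degree at most $12(d-1)$. If $\F$ is not virtually
transversely Euclidean, then some $\F$-invariant algebraic curve has degree at
most $2(d-1)$.
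\end{THM}

In \cite{CLP} the second bound is $6(d-1)$. The proof given there rests on the
structure theorem for transversely affine foliations \cite{CP,LPT} and on the
reduction of singularities of $\F$. It treats pull-backs of Riccati foliations
through McQuillan's description of their canonical bundles. It treats the
virtually transversely Euclidean case through automorphisms of quasi-abelian
varieties and two results on products of roots of unity, one of them due to
Speyer. None of these is used below. Besides Singer's theorem and basic
algebraic geometry, we need only the Hodge theory of $H^1$ of a smooth variety
and the theorem on formal functions.

\subsection{The proof and its sources}
When the integrating factor is algebraic, we follow \cite{CLP} in passing to a
cyclic covering, looking there for logarithmic $1$-forms that vanish on a given
invariant curve, and contracting them with the vector field. The use of
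conjugate eigenvalues of the deck group also comes from \cite{CLP}. The
simplification is that one eigenform suffices. Its eigenvalue forces the
contraction to vanish to high order along the ramification curve, and this
bounds the degree directly. No invariant product of eigenforms has to be found,
so the combinatorics of roots of unity disappears.

When the integrating factor is transcendental, we show that the associated
closed form is exact along the fibers of a pencil (Lemma~\ref{L:relative}). This
is the part of the structure theorem that we need. Cousin and Pereira \cite{CP}
prove that theorem using representations of quasi-projective groups and periods.
A statement close to our lemma is given by Combot \cite[Theorem~1]{Co}, who
assumes Schanuel's conjecture in one case. Our proof solves the equation
formally along a single fiber, by the kind of local computation that underlies
the regularity theorem for Gauss--Manin connections \cite{Ka}. Then either the
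pencil has degree at most $2(d-1)$, or integration by parts shows that $\F$ is
defined by a closed rational $1$-form.

\section{Integrating factors}\label{S:factors}

\subsection{Notation}
Throughout, $\F$ is a foliation of degree $d\ge 2$ on $\P^2$ with no rational
first integral, and $K=\C(x,y)$. We choose the line at infinity $L$ to be
non-invariant. On $\C^2$ the foliation is defined by
\[
v=P\partial_x+Q\partial_y \qquad\text{and by}\qquad \omega=P\,dy-Q\,dx ,
\]
with $P,Q$ coprime polynomials. Along $L$, the form $\omega$ has a pole of order
$d+2$ and $v$ has a pole of order $d-1$. We regard $v$ as a holomorphic section
of $T\P^2\otimes\O(d-1)$ with isolated zeros. The contraction $\beta(v)$ of a
rational $1$-form $\beta$ is then a rational section of $\O(d-1)$.

\begin{thm}[Singer \cite{Si}]\label{T:Singer}
If $\F$ has a Liouvillian first integral, then there is a closed rational
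$1$-form $\eta$ such that $d\omega=\omega\wedge\eta$.
\end{thm}

\subsection{Poles and residues}
Fix such an $\eta$. Let $C_1,\dots,C_r\subset\P^2$ be its irreducible polar
curves other than $L$, let $f_i\in\C[x,y]$ be a reduced equation of $C_i$, and
let $\lambda_i$ be the residue of $\eta$ along $C_i$. The following facts are
classical, cf.\ \cite[Section~2]{CP}.

\begin{lemma}\label{L:eta}
The curves $C_i$ are invariant, and
\begin{equation}\label{E:eta}
\eta=dg+\sum_i\lambda_i\frac{df_i}{f_i},\qquad \sum_i\lambda_i\deg C_i=-(d+2),
\end{equation}
where $g\in K$ has no poles in $\P^2$ outside the $C_i$. The functions
$v(f_i)/f_i$ and $v(g)$ are polynomials.
\end{lemma}

\begin{proof}
Near a general point of a non-invariant curve $\Gamma$, choose coordinates
$(z,w)$ with $\Gamma=\{z=0\}$ and $\omega=u\,dw$, where $u$ is meromorphic. The
form $\eta+du/u$ is closed and proportional to $dw$. It therefore depends on $w$
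alone and has no pole along $\Gamma$. So the $C_i$ are invariant, and $\eta$ has
a simple pole with residue $d+2$ along $L$.

The first homology of $\C^2-\bigcup C_i$ is generated by small loops around the
$C_i$. Hence $\eta-\sum\lambda_i\,df_i/f_i$ has no periods, and its primitive
$g$ is rational. The behavior of $\eta$ along $L$ shows that $g$ has no pole
there, and gives the second identity in \eqref{E:eta}. Finally, $v(f_i)/f_i$ is
a polynomial because $C_i$ is invariant, and $d\omega=\omega\wedge\eta$ says
that $\eta(v)=-(P_x+Q_y)$. So $v(g)$ is a polynomial too.
\end{proof}

We call the multivalued function
\[
\Phi=e^{g}\prod_i f_i^{\lambda_i}
\]
an \emph{integrating factor}; the form $\Phi\omega$ is closed. At a general
point of any curve other than the $C_i$, including $L$, the branches of $\Phi$
are meromorphic and those of $\Phi\omega$ are holomorphic. We say that $\Phi$ is
\emph{algebraic} if $g$ is constant and every $\lambda_i$ is rational, and
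\emph{transcendental} otherwise.

\section{Algebraic integrating factors}\label{S:algebraic}

In this section $\Phi$ is algebraic. We fix a curve $C=C_i$ whose residue
$\lambda=\lambda_i$ satisfies $\lambda>-1$, assuming there is one, and we bound
its degree. Let $q$ be the denominator of $\lambda$.

\subsection{The cyclic covering}
Let $\pi:Y\to\P^2$ be the normalization of $\P^2$ in $K(\Phi)$. It is a cyclic
covering, say of degree $m$, unramified outside the $C_i$. The form
$\alpha=\Phi\omega$ is a closed rational $1$-form on $Y$, and deck
transformations multiply it by constants. The foliation $\pi^*\F$ has no
rational first integral. Indeed, the coefficients of the minimal polynomial over
$K$ of such a function would be first integrals of $\F$, not all constant.

Straighten $\F$ near a general point of $C_i$, and let $q_i$ be the denominator
of $\lambda_i$. Near each point above it, $Y$ has coordinates $(z,w)$ in which
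\begin{equation}\label{E:local}
\pi(z,w)=(z^{q_i},w),\qquad v=(\text{unit})\,\partial_w,\qquad
\alpha=(\text{unit})\,z^{q_i(\lambda_i+1)-1}\,dz .
\end{equation}
Let $U$ be the set of smooth points of $Y$ at which $\alpha$ is holomorphic, and
let $\widetilde C$ be the smooth locus of the reduced curve $U\cap\pi^{-1}(C)$.
Both are stable under the deck group. The number $n=q(\lambda+1)$ is a positive
integer prime to $q$. So \eqref{E:local} shows that $\widetilde C$ is dense in
$\pi^{-1}(C)$ and that $\alpha$ pulls back to zero on $\widetilde C$.

\subsection{Logarithmic forms vanishing on the curve}
A $1$-form on a smooth quasi-projective variety $S$ is \emph{logarithmic} if it
has logarithmic poles on one, and hence every, smooth compactification
$\overline S$ with simple normal crossing boundary. Such forms pull back to
logarithmic forms under morphisms.

\begin{thm}[Deligne {\cite[2.3.5 and \S3.2]{De}}]\label{T:Deligne}
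The space $H^1(S,\Q)$ carries a functorial mixed Hodge structure, of types
$(1,0)$, $(0,1)$ and $(1,1)$. Logarithmic $1$-forms are closed. Taking
cohomology classes identifies them with $F^1$, and identifies the holomorphic
$1$-forms on $\overline S$ with $F^1\cap W_1$. The kernel of a morphism of mixed
Hodge structures is a mixed Hodge substructure.
\end{thm}

Put
\[
V=\ker\big(H^1(U,\Q)\to H^1(\widetilde C,\Q)\big),
\]
and let $E$ be the space of logarithmic $1$-forms on $U$ that pull back to zero
on $\widetilde C$. Theorem~\ref{T:Deligne}, applied to $U$ and to
$\widetilde C$, identifies $E$ with $F^1V_\C$. In terms of the Hodge numbers of
$V$, we get
\begin{equation}\label{E:hodge}
V_\C=E+\overline E,\qquad \dim E=h^{1,0}+h^{1,1},\qquad
\dim V=2h^{1,0}+h^{1,1}.
\end{equation}
The deck group acts on $V$ and on $E$. The class $[\alpha]$ lies in $V_\C$,
although $\alpha$ need not be logarithmic.

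\begin{lemma}\label{L:exists}
We have $[\alpha]\ne0$ and $E\not\subset\C\alpha$.
\end{lemma}

\begin{proof}
Let $I=\int\alpha$. If $[\alpha]=0$, then $I$ is single-valued on $U$ and has
rational differential. It is then a rational first integral, which is excluded.
So $V\neq0$, and $E\ne0$ by \eqref{E:hodge}.

Suppose that $E=\C\alpha$. By \eqref{E:hodge} there are two possibilities.

If $h^{1,1}=1$ and $h^{1,0}=0$, then $\dim V=1$. The periods of $\alpha$ lie in
$c\Z$ for some $c\ne0$. The function $\exp(2\pi iI/c)$ is single-valued on $U$,
and it is meromorphic on $\overline U$ because $\alpha$ is logarithmic.

If $h^{1,0}=1$ and $h^{1,1}=0$, then $\alpha$ is holomorphic on $\overline U$
and $\dim V=2$. Write $[\alpha]=c_1e_1+c_2e_2$, where $e_1,e_2$ are integral
classes forming a basis of $V$. Since $[\alpha]$ and its conjugate span $V_\C$,
the numbers $c_1,c_2$ are independent over $\R$. The periods of $\alpha$ lie in
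the lattice $\Z c_1+\Z c_2$. If $\wp$ is the Weierstrass function of this
lattice, then $\wp(I)$ is meromorphic on $\overline U$.

Either way $\pi^*\F$ has a rational first integral, a contradiction.
\end{proof}

\subsection{Counting degrees}

\begin{lemma}\label{L:count}
Let $\beta\in E-\C\alpha$ be an eigenvector of the deck group. Then $\beta(v)$
is not identically zero, and its order $j$ along $\widetilde C$ satisfies
\[
j\ge1\qquad\text{and}\qquad \deg C\le \frac qj\,(d-1).
\]
\end{lemma}

\begin{proof}
If $\beta(v)=0$, then $\beta=u\alpha$ with $u$ rational. Both forms are closed,
so $du\wedge\alpha=0$. Thus $u$ is constant, contrary to the hypothesis.

The power $\beta(v)^m$ is invariant under the deck group, so it descends to a
non-zero rational section $\sigma$ of $\O_{\P^2}(m(d-1))$. This section has no
pole along a curve other than the $C_i$, since above a general point of such a
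curve $\pi$ is \'etale and $\beta$ is holomorphic. Above a general point of
$C_i$, write
\[
\beta=a\,\frac{dz}{z}+b\,dw
\]
in the coordinates \eqref{E:local}, with $a,b$ holomorphic. Then $\beta(v)$ is a
unit times $b$, so $\sigma$ has no pole along $C_i$ either. Hence $\sigma$ is a
homogeneous polynomial of degree $m(d-1)$.

When $C_i=C$, the function $b$ vanishes on $\{z=0\}$, because $\beta$ pulls back
to zero on $\widetilde C$. So $j\ge1$. The order of $\sigma$ along $C$ is
$mj/q$, and therefore $(mj/q)\deg C\le m(d-1)$.
\end{proof}

For large $q$ we will make $j$ large by choosing the eigenvalue of $\beta$.

\begin{lemma}\label{L:units}
If $q>12$, then the interval $(q/8,q/2]$ contains two distinct integers prime
to~$q$.
\end{lemma}

\begin{proof}
For odd $q$, take the two powers of $2$ in the interval. For $q\equiv2\pmod4$,
take $q/2-2$ and $q/2-4$. For $q\equiv4\pmod8$, take $q/2-1$ and $q/4+2$. For
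$q\equiv0\pmod8$, take $q/2-1$ and $q/4+1$.
\end{proof}

\subsection{Synthesis}

\begin{prop}\label{P:algebraic}
If $\Phi$ is algebraic, then some $C_i$ has degree at most $12(d-1)$.
\end{prop}

\begin{proof}
By \eqref{E:eta} there is at least one curve $C_i$. If all $\lambda_i\le-1$,
then \eqref{E:eta} gives $\sum\deg C_i\le d+2\le4(d-1)$. Otherwise choose $C$ as
above.

The space $E$ is spanned by eigenvectors of the deck group, and by
Lemma~\ref{L:exists} one of them lies outside $\C\alpha$. Lemma~\ref{L:count}
gives $\deg C\le q(d-1)$, which suffices when $q\le12$.

Now let $q>12$ and $\zeta=e^{2\pi i/q}$. Let $\tau$ be the deck transformation
that multiplies $\Phi$ by $e^{2\pi i\lambda}=\zeta^n$. In the coordinates
\eqref{E:local} above $C$, it is $(z,w)\mapsto(\zeta z,w)$. We have
$\tau^*[\alpha]=\zeta^n[\alpha]$ and $[\alpha]\ne0$. Since $\tau^*$ acts on the
rational vector space $V$, every primitive $q$-th root of unity is an eigenvalue
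of $\tau^*$ on $V_\C$.

Only one integer in $[0,q/2]$ is congruent to $\pm n$ modulo $q$. By
Lemma~\ref{L:units} we can choose $k\in(q/8,q/2]$ prime to $q$ with
$k\not\equiv\pm n\pmod q$. As $V_\C=E+\overline E$, either $\zeta^k$ or
$\zeta^{-k}$ is an eigenvalue of $\tau^*$ on $E$. In the corresponding
eigenspace pick an eigenvector $\beta$ of the whole deck group. It is not in
$\C\alpha$, by the choice of $k$. Its $dw$-coefficient satisfies
$b(\zeta z,w)=\zeta^{\pm k}b(z,w)$, so $j\equiv\pm k\pmod q$. Hence
$j\ge k>q/8$, and Lemma~\ref{L:count} gives $\deg C<8(d-1)$.
\end{proof}

\section{Transcendental integrating factors}\label{S:transcendental}

In this section $\Phi$ is transcendental. We write $\nabla=d+\eta\wedge{}$, so
that $\nabla^2=0$ and $\nabla\omega=0$.

\subsection{A pencil attached to the integrating factor}
We define $\eps\in\{0,1\}$, a non-constant function $F\in K$ and a $1$-form
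$\theta$ as follows.
\begin{enumerate}
\item If $g$ is not constant, put $\eps=1$, $F=g$ and $\theta=dF$.
\item If $g$ is constant, then some $\lambda_i$ is irrational. Choose a
$\Q$-linear map $\ell:\C\to\Q$ such that $\ell(1)=0$ and the $\ell(\lambda_i)$
are integers, not all zero. Put $\eps=0$, $F=\prod f_i^{\ell(\lambda_i)}$ and
$\theta=dF/F$. By \eqref{E:eta}, $F$ has order zero along $L$.
\end{enumerate}
In both cases
\[
\eta=\eps\,dF+\eta_0,\qquad\text{where }\ \eta_0=\sum_i\lambda_i\frac{df_i}{f_i},
\]
and the poles of $F$ lie on the $C_i$. The form $\theta$ has no pole along $L$,
so by Lemma~\ref{L:eta} the contraction $h=\theta(v)$ is a holomorphic section
of $\O(d-1)$. It is non-zero, because $F$ is not a first integral.

\subsection{Integration along the fibers}

\begin{lemma}\label{L:relative}
There is a function $G\in K$ such that $(\omega-\nabla G)\wedge dF=0$.
\end{lemma}

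\begin{proof}
Blow up points to obtain a surface $X$ on which $F$ is a morphism to $\P^1$ and
the reduced total transform $D$ of $L\cup\bigcup C_i$ has simple normal
crossings. Put $s=1/F$ and $Z=F^*(\infty)$; the support of $Z$ lies in $D$.
Choose $\M=\O_X(ND)$ with $N$ so large that $\omega$ is a section of
$\M\otimes\Omega^1_X(\log D)$.

\smallskip
\emph{Step 1: local solutions.} Let $p\in Z$, and let $M$ be the analytic stalk
of $\M$ at $p$. We show that for each $n\ge1$ the congruence
\begin{equation}\label{E:cong}
\nabla G\equiv\omega \pmod{s^n\M\otimes\Omega^1_X(\log D)}
\end{equation}
has a solution $G\in M$, unique modulo $s^nM$.

Choose analytic coordinates at $p$ such that $D=\{z=0\}$ or $D=\{zw=0\}$, and
$s=z^aw^b$ with $a>0$. Let $\xi_1=z\partial_z$. Let $\xi_2=\partial_w$ in the
first case and $\xi_2=w\partial_w$ in the second. These fields commute and form
a basis dual to a basis of $\Omega^1_X(\log D)$. The operators
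$\nabla_i=\xi_i+\eta(\xi_i)$ send $s^{k+\eps}M$ into $s^kM$ for every $k\in\Z$.
We claim that
\begin{equation}\label{E:graded}
\nabla_1:\ s^{k+\eps}M/s^{k+\eps+1}M\longrightarrow s^kM/s^{k+1}M
\quad\text{is bijective.}
\end{equation}

If $\eps=1$, then $\nabla_1=\xi_1+\eta_0(\xi_1)-a/s$ with $\eta_0(\xi_1)$
holomorphic. So the map \eqref{E:graded} is multiplication by $-a/s$.

If $\eps=0$, then $\eta=\mu\,dz/z+\nu\,dw/w+du/u$ for constants $\mu,\nu$ and a
unit $u$. Here $\mu=\sum\lambda_i\ord_{\{z=0\}}f_i$, so
$\ell(\mu)=\ord_{\{z=0\}}F=-a\neq0$, and $\mu$ is irrational. We have
\[
\nabla_1(u^{-1}z^iw^j)=(i+\mu)\,u^{-1}z^iw^j ,
\]
and the numbers $i+\mu$, $i\in\Z$, are bounded away from zero. So $\nabla_1$ is
bijective on each $s^kM$. This proves the claim.

Surjectivity in \eqref{E:graded} gives, by induction on $n$, an element $G\in M$
such that $\rho=\omega-\nabla G$ satisfies $\rho(\xi_1)\in s^nM$. Injectivity
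gives the implication
\begin{equation}\label{E:inj}
H\in M[1/s],\quad \nabla_1H\in s^kM\quad\Longrightarrow\quad H\in s^{k+\eps}M .
\end{equation}
Since $\nabla\rho=0$, we have
$\nabla_1(\rho(\xi_2))=\nabla_2(\rho(\xi_1))\in s^{n-\eps}M$. By \eqref{E:inj},
$\rho(\xi_2)\in s^nM$. So $G$ solves \eqref{E:cong}. Uniqueness modulo $s^nM$
also follows from \eqref{E:inj}.

\smallskip
\emph{Step 2: globalization.} By uniqueness, the local solutions glue to
sections $G_n$ of $\M/\M(-nZ)$, compatible as $n$ varies. These sections are
algebraic by GAGA \cite{Se}. Let $A$ and $B$ be the Zariski stalks at $\infty$
of $F_*\M$ and of $F_*(\M\otimes\Omega^2_X(\log D))$. They are finitely
generated modules over the local ring $\C[s]_{(s)}$, and $A\subset K$. The
theorem on formal functions \cite[III.11.1]{Ha} states that the $s$-adic
completion of $A$ is $\varprojlim H^0(X,\M/\M(-nZ))$. Therefore each $G_n$ is
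the restriction of an element of $A$. An element of $A$ that restricts to
$G_{n+1}$ satisfies \eqref{E:cong} at every point of $Z$.

Now consider
\[
T:A\to B,\qquad T(G)=\nabla G\wedge\frac{ds}{s}=(dG+G\eta_0)\wedge\frac{ds}{s}.
\]
This map is $\C[s]_{(s)}$-linear. We have just seen that $\omega\wedge ds/s$
belongs to $T(A)+s^nB$ for every $n$. By Krull's intersection theorem, applied
to $B/T(A)$, it belongs to $T(A)$. This is the assertion of the lemma.
\end{proof}

\subsection{Pencils of large degree}
By L\"uroth's theorem, the algebraic closure of $\C(F)$ in $K$ is a field
$\C(t)$. Choose $t$ so that $F$, as a function of $t$, has a pole at $t=\infty$.
The fibers $t^*(c)$ form a pencil of plane curves without fixed components; let
$e$ be their degree. The fiber $t^*(\infty)$ is supported on the $C_i$, so it is
invariant.

\begin{lemma}\label{L:pencil}
Suppose that $e>2(d-1)$. After an affine change of $t$, the following holds.
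\begin{enumerate}
\item If $\eps=1$, then $F=t$, and we put $\Sigma=\C$. If $\eps=0$, then
$\theta$ is a constant multiple of $dt/t$, and we put $\Sigma=\C^*$.
\item For each $c\in\Sigma$, the fiber $t^*(c)$ has a non-invariant component
$\Gamma_c$ of multiplicity one.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\theta=\varphi(t)\,dt$, so that $h=\varphi(t)\,v(t)$. Let $c\in\C$ be a
point at which $\varphi$ has no pole. Since $h^2$ has degree less than $e$, the
fiber $t^*(c)$ has a component $\Gamma_c$ whose multiplicity $k$ satisfies
$\ord_{\Gamma_c}h<k/2$. On the other hand, $\ord_{\Gamma_c}h\ge k-1$. Moreover
$\ord_{\Gamma_c}h\ge k$ if $\varphi(c)=0$ or if $\Gamma_c$ is invariant. Hence
$k=1$, $\varphi(c)\ne0$, and $\Gamma_c$ is not invariant.

In particular, $\theta$ has no zero on $\P^1$. Its polar divisor thus has degree
two, and it contains $\infty$. If $\theta=dF$, this forces $F$ to be a
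polynomial of degree one in $t$. If $\theta=dF/F$, there is exactly one other
pole, which we move to $t=0$.
\end{proof}

\subsection{Synthesis}

\begin{prop}\label{P:transcendental}
If $\Phi$ is transcendental, then either $\F$ has an invariant curve of degree
at most $2(d-1)$, or $\omega/H$ is closed for some $H\in K^*$.
\end{prop}

\begin{proof}
If $e\le2(d-1)$, take the curve $t^*(\infty)$. So assume that
Lemma~\ref{L:pencil} applies. It is enough to find $H\in K$ with
$\omega=\nabla H$, since then $\omega/H=\eta+dH/H$ is closed.

By Lemma~\ref{L:relative}, $\omega=\nabla G+b\,dt$ with $G,b\in K$. We may
assume that $b\ne0$. From $\nabla(b\,dt)=0$ we get $(\eta+db/b)\wedge dt=0$, and
so
\[
\eta_0+\frac{db}{b}=a\,dt
\]
for some $a\in K$. The left side is closed, so $da\wedge dt=0$. Thus $a$ is
algebraic over $\C(t)$, that is, $a\in\C(t)$. The left side has only simple
poles on $\P^2$, so $a\,dt$ has only simple poles on $\P^1$. The residue of
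$a\,dt$ at $c\in\Sigma$ equals the residue of the left side along $\Gamma_c$.
This is an integer, because $\Gamma_c$ is not one of the $C_i$. Integrating, we
find $R\in\C(t)^*$ such that
\[
b\,\Phi=R(t)\,\psi(t),\qquad
\psi(t)=\begin{cases}e^t&\text{if }\eps=1,\\ t^{\kappa}&\text{if }\eps=0.\end{cases}
\]
Here $\kappa$ is a constant. It is not an integer, since the $\lambda_i$ are not
all integers when $\eps=0$. Consequently
\[
R\psi\,dt=\Phi\omega-d(\Phi G).
\]
Restrict this identity to a small disc transverse to $\Gamma_c$ at a general
point. On the disc, $t$ is a coordinate, $\Phi\omega$ is holomorphic and
$\Phi G$ is meromorphic. So $R\psi\,dt$ has zero residue at every $c\in\Sigma$.

We finish by Hermite reduction, cf.\ \cite{BCCLX}. Subtracting constant
multiples of the forms $d\big((t-c)^{-j}\psi\big)$, with $c\in\Sigma$ and
$j\ge1$, we can make all the poles of $R\psi\,dt$ in $\Sigma$ simple. The
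residues are unchanged, so no pole remains in $\Sigma$. What is left is a linear
combination of the forms $t^je^t\,dt$ with $j\ge0$ if $\eps=1$, and of the forms
$t^{j+\kappa}\,dt$ with $j\in\Z$ if $\eps=0$. Each of these has a primitive in
$\C(t)\psi$. Hence $R\psi\,dt=d(S\psi)$ for some $S\in\C(t)$. Then
$\Phi\omega=d(\Phi G+S\psi)=d(\Phi H)$ with $H=G+bS/R$, which means that
$\omega=\nabla H$.
\end{proof}

\section{Proof of Theorem \ref{THM:A}}

By Theorem~\ref{T:Singer} and Lemma~\ref{L:eta}, $\F$ has an integrating factor
$\Phi$.

Suppose first that $\F$ has an algebraic integrating factor. Then $\F$ is
virtually transversely Euclidean, as the covering of Section~\ref{S:algebraic}
shows. Proposition~\ref{P:algebraic} gives an invariant curve of degree at most
$12(d-1)$.

Suppose now that $\F$ has no algebraic integrating factor. This is always the
case when $\F$ is not virtually transversely Euclidean. Then $\Phi$ is
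transcendental. No form $\omega/H$ with $H\in K^*$ is closed, since $1/H$ would
be an algebraic integrating factor. Proposition~\ref{P:transcendental} gives an
invariant curve of degree at most $2(d-1)$. \qed

\end{document}
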